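\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\,\bar{\otimes}\,}
\newcommand{\bt}{\boxtimes}
\newcommand{\io}{\iota}
\newcommand{\om}{\omega}
\newcommand{\vfi}{\varphi}
\newcommand{\de}{\Delta}
\newcommand{\deh}{\hat{\Delta}}
\newcommand{\deu}{\Delta_{\mathrm u}}
\newcommand{\au}{A_{\mathrm u}}
\newcommand{\ah}{\hat{A}}
\newcommand{\Mh}{\hat{M}}
\newcommand{\Jh}{\hat{J}}
\newcommand{\lah}{\hat{\Lambda}}
\newcommand{\vfih}{\hat{\varphi}}
\newcommand{\sih}{\hat{\sigma}}
\newcommand{\tauh}{\hat{\tau}}
\newcommand{\lhu}{\hat{\lambda}_{\mathrm u}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ad}{\mathrm{Ad}}
\newenvironment{demo}{\medskip\noindent\textbf{Proof :}\ \ }{\hfill\rule{2mm}{2mm}\par\bigskip}

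\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{result}[definition]{Result}
\newtheorem{terminology}[definition]{Terminology}

\begin{document}

\begin{center}
{\LARGE\bf Haar weights on Hopf quotients of universal quantum groups}

\bigskip

{\bf Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent Let $B$ be a quotient of the universal C$^*$-algebra of a second countable locally compact quantum group, to which the comultiplication, the unitary antipode and the scaling group descend. No weight, measure class or multiplicative unitary is given on $B$. We prove that $B$ lies between the universal and the reduced C$^*$-algebra of the quantum subgroup it generates, and thus has Haar weights, if and only if one non-zero functional on $B$ has a Fourier transform that vanishes at infinity. We prove that this is automatic when $B$ has an invariant mean, and when the adjoint representation factors through $B$. As a consequence, the tensor powers of a faithful mixing representation of a quantum group, taken together with its conjugate and their rescalings, weakly contain the regular representation.
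\end{abstract}

\section*{Introduction}

The Haar measure of a locally compact group is obtained from the topology. For quantum groups, such an existence theorem was proven by S.L. Woronowicz in the compact case (\cite{Wor1}) and by A. Van Daele in the discrete case (\cite{VD1}). The general theories of \cite{KV1} and \cite{MNW} put the Haar weights among the axioms, a drawback which is pointed out at the start of \cite{Kus}. In examples, the weights have been constructed one family at a time (see e.g. \cite{VD2}, \cite{DJM}).

\medskip

The same drawback affects the notion of a subgroup. A closed subset of a locally compact group which is stable under products and inverses has a Haar measure. In contrast, both definitions of a closed quantum subgroup in \cite{DKSS} start from an object that is already known to have Haar weights.

The universal C$^*$-algebra $\au$ of Kustermans (\cite{Kus}) allows us to formulate the problem without weights. The counterpart of such a closed subset is a quotient $B$ of $\au$ to which the comultiplication, the unitary antipode and the scaling group descend. We call it a Hopf quotient. By work of Baaj \& Vaes (\cite{BV}) and J\'oziak, Kasprzak \& So{\l}tan (\cite{JKS}), $B$ generates a closed quantum subgroup. But $B$ could a priori be a null set in this subgroup, or miss its reduced C$^*$-algebra altogether. The question is whether the Haar weights of the generated subgroup live on $B$.

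The answer is known in three classical situations, for different reasons. If $B$ is unital, Woronowicz's theorem applies. For groups, one has the duality theorem for subgroups of Takesaki \& Tatsuuma (\cite{TT}). For the dual of a group $\Gamma$, it is the theorem of Bekka, Lau \& Schlichting (\cite{BLS}): a weak$^*$ closed, translation invariant, self adjoint subalgebra of the Fourier--Stieltjes algebra which separates the points of $\Gamma$ contains the Fourier algebra.

\medskip

In this paper we treat an arbitrary second countable quantum group, without any assumption of regularity, traciality or unimodularity. Our main result is theorem \ref{main}. It says that the answer is positive if and only if some non-zero functional on $B$ has a Fourier transform that vanishes at infinity. It says moreover that the answer is positive for every amenable Hopf quotient, and for every Hopf quotient through which the adjoint representation factors. The three classical situations are special cases. We have not been able to decide whether the answer is positive for \emph{all} Hopf quotients, and we do not propose a weight-free axiom scheme for quantum groups in general.

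\medskip

Two methods are used. The first renormalizes convolution powers, in the spirit of the classical proofs in the compact and the cocommutative case. The second rests on a continuity property of the unitary implementation of Vaes (\cite{Va}). It borrows two ideas from quantum information theory: the sufficiency of channels (\cite{Petz}), and the principle that information which one output of an isometry forgets can be recovered from the other (\cite{KSW}, \cite{BO}). A related passage from completely positive maps to weak containment, for bimodules, is due to Bannon, Marrakchi \& Ozawa (\cite{BMO}).

\medskip

Section 1 collects the facts we need about $\au$. In section 2 we introduce Hopf quotients and state the main theorem. The criterion is proven in section 3. Section 4 deals with limits of unitary implementations, and section 5 applies this to amenable quotients and to the adjoint representation. Section 6 contains the consequences for tensor powers.

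\section*{Notations and conventions}

We use the notations of \cite{Kus}. In particular, $\io$ is an identity map, $\ot$ is the minimal and $\ovt$ the von Neumann algebraic tensor product, $\Sigma$ is a flip of Hilbert spaces and $[X]$ is the closed linear span of $X$. Inner products are linear in the first variable and $\om_{v,w}(x)=\langle xv,w\rangle$, $\om_v=\om_{v,v}$. For a functional $\om$ we put $(a\om)(x)=\om(xa)$, $(\om a)(x)=\om(ax)$ and $\overline{\om}(x)=\overline{\om(x^*)}$. Functionals and representations are extended to multiplier algebras without further mention.

Representations of C$^*$-algebras are non-degenerate. A representation is weakly contained in a family of representations if its kernel contains the intersection of their kernels. For modular theory and standard forms we refer to \cite{Tak}.

Put $g_n(z)=\frac{n}{\sqrt{\pi}}\exp(-n^2z^2)$. Let $\tau$ be a continuous one-parameter group of automorphisms. We call a functional $\mu$ \emph{entire} if $t\mapsto\mu\tau_t$ extends to an entire function, which we denote by $z\mapsto\mu\tau_z$. For any $\mu$, the weak$^*$ integral $\mu_{[n]}=\int g_n(t)\,\mu\tau_t\,dt$ is entire, and
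$$\mu_{[n]}\tau_z=\int g_n(t-z)\,\mu\tau_t\,dt\ .$$
For functionals, these notions will always refer to a scaling group.

\section{Reduced and universal quantum groups}

Throughout the paper, $(A,\de)$ is a reduced C$^*$-algebraic quantum group acting on the GNS-space $H$ of its left Haar weight $\vfi$, with GNS-map $\Lambda$. \emph{We assume that $H$ is separable.} Put $M=A''$. Let $W$ be the multiplicative unitary, so that $\de(x)=W^*(1\ot x)W$. Let $J$ and $\nabla$ be the modular conjugation and modular operator of $\vfi$. The objects of the dual carry a hat, and the Haar weights are extended to $M$ and $\Mh$. We list the results from \cite{KV1}, \cite{KV2} and \cite{Kus} that will be used.

\medskip

\noindent{\bf 1. The universal C$^*$-algebra.} There are a surjection $\pi:\au\to A$, a comultiplication $\deu$, a counit $\varepsilon$ and a unitary $\cV\in M(\au\ot\ah)$ such that $\au=[(\io\ot\om)(\cV)\mid\om\in\Mh_*]$, $(\pi\ot\io)(\cV)=W$ and
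\begin{gather}
(\deu\ot\io)(\cV)=\cV_{13}\cV_{23}\ ,\qquad(\io\ot\deh)(\cV)=\cV_{13}\cV_{12}\ ,\label{bichar}\\
(\io\ot\pi)\deu(a)=\cV^*(1\ot\pi(a))\cV\ .\label{absorb}
\end{gather}
The weight $\vfi\pi$ is proper and left invariant, and similarly for the right Haar weight. The space $\au^*$ is an algebra under $\mu\nu=(\mu\ot\nu)\deu$, and we embed $M_*$ in it by means of $\pi$. The \emph{Fourier transform}
$$\lambda:\au^*\to M(\ah):\mu\mapsto(\mu\ot\io)(\cV)$$
is an injective homomorphism, and $\lambda(M_*)$ is a dense subspace of $\ah$. Also $\lhu:\Mh_*\to\au:\om\mapsto(\io\ot\om)(\cV^*)$ is a homomorphism.

\medskip

\noindent{\bf 2. The antipode and the modular element.} We write $R$, $\tau$ and $\delta$ for the unitary antipode, the scaling group and the modular element, both on $A$ and on $\au$. They are intertwined by $\pi$. We have $(R\ot\hat R)(\cV)=\cV=(\tau_t\ot\tauh_t)(\cV)$, $\tau_t(\delta)=\delta$ and $R(\delta)=\delta^{-1}$. The antipode $R\tau_{-i/2}$ sends $(\io\ot\om)(\cV)$ to $(\io\ot\om)(\cV^*)$. So for entire $\mu\in\au^*$,
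\begin{equation}\label{star}
(\mu\ot\io)(\cV^*)=\lambda(\mu R\tau_{-i/2})\ ,\qquad\lambda(\mu)^*=\lambda(\mu^*)\ \text{ where }\ \mu^*=\overline{\mu}R\tau_{-i/2}\ .
\end{equation}
The modular group of $\vfih$ satisfies
\begin{equation}\label{modular}
(\io\ot\sih_t)(\cV)=(\delta^{-it}\ot1)\,(\tau_{-t}\ot\io)(\cV)\ .
\end{equation}
Indeed, this holds for $W$ by section 8 of \cite{KV1}. Both sides are unitary corepresentations of $(\au,\deu)$, and by \cite{Kus} these are determined by their images under $\pi\ot\io$.

\medskip

\noindent{\bf 3. The dual Haar weight.} Let $\cI$ be the set of $f\in M_*$ for which there is a vector $\xi(f)$ such that $f(x^*)=\langle\xi(f),\Lambda(x)\rangle$ for all $x\in\cN_\vfi$. It is a dense left ideal in $M_*$. The map $\xi$ is closed and has dense range. For $f\in\cI$, $f'\in M_*$ and $x\in M$,
$$\lah(\lambda(f))=\xi(f)\ ,\qquad\xi(f'f)=\lambda(f')\xi(f)\ ,\qquad\xi(xf)=x\,\xi(f)\ .$$
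For $y,w\in\cN_{\vfih}$, $c\in D(\sih_{i/2})$ and $\theta\in\Mh_*$ we have
\begin{gather}
y\Jh\lah(w)=\Jh w\Jh\lah(y)\ ,\qquad\lah(yc)=\Jh\,\sih_{i/2}(c)^*\Jh\lah(y)\ ,\label{tomita}\\
\lah\bigl((\theta\ot\io)\deh(y)\bigr)=(\io\ot\theta)(W)\,\lah(y)\ .\label{leftinv}
\end{gather}
The scaling groups multiply the Haar weights by scalars. Moreover $R(x)=\Jh x^*\Jh$ on $M$, $\hat R(y)=Jy^*J$ on $\Mh$, and $M\cap\Mh'=\C1$.

\medskip

\noindent{\bf 4. Representations.} For a representation $\rho$ of $\au$ on $H_\rho$, put
$$X_\rho=(\rho\ot\io)(\cV)\ ,\qquad U_\rho=\Sigma X_\rho^*\Sigma\in\Mh\ovt B(H_\rho)\ .$$
Then $\rho\mapsto U_\rho$ is a bijection onto the unitary corepresentations of $(\Mh,\deh)$ (use \cite{Kus} and theorem 1.6 of \cite{Wor2}). We put $\rho\bt\kappa=(\rho\ot\kappa)\deu$, so that $U_{\rho\bt\kappa}=(U_\kappa)_{13}(U_\rho)_{12}$. The conjugate of $\rho$ acts on $\overline{H_\rho}$ by $\bar\rho(a)=\rho(R(a))^\top$.

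The \emph{adjoint representation} $\Ad$ acts on $H$ and is defined by
$$X_{\Ad}=W\,(J\ot J)W^*(J\ot J)$$
(see result \ref{inner}). If $M$ is commutative, it is a multiple of $\varepsilon$. If $\au=C^*(\Gamma)$, it is the conjugation representation of $\Gamma$ on $L^2(\Gamma)$.

\section{Hopf quotients, the generated quantum subgroup}

In this section we introduce the objects of this paper, reduce the problem to the generating case and state the main theorem.

\begin{definition}
Consider a closed two-sided ideal $I\neq\au$ and the quotient map $q:\au\to B=\au/I$. We call $B$ a Hopf quotient if $(q\ot q)\deu(I)=0$, $R(I)=I$ and $\tau_t(I)=I$ for all $t\in\R$.
\end{definition}

A Hopf quotient inherits a comultiplication $\de_B$, the density conditions and the polar decomposition of the antipode. We regard $B^*$ as a weak$^*$ closed subalgebra of $\au^*$, and representations of $B$ as representations of $\au$. They are stable under $\bt$ and conjugation.

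\begin{terminology}
A Hopf quotient $B$ is called generating if $\lambda(B^*)$ is $\sigma$-weakly dense in $\Mh$. It is called a completion of $(A,\de)$ if $I\subseteq\ker\pi$. It is called amenable if there is a state $m$ on $M(B)$ such that $m((\mu\ot\io)\de_B(b))=\mu(1)\,m(b)$ for all $b\in M(B)$ and $\mu\in B^*$.
\end{terminology}

A completion has Haar weights. Indeed, write $\pi=\pi_Bq$. Positive elements of $B$ lift to positive elements of $\au$, so $\vfi\pi_B$ is proper and left invariant because $\vfi\pi$ is. The same holds on the right.

The next result is essentially the construction of Hopf images in \cite{JKS}.

\begin{proposition}\label{image}
Let $B$ be a Hopf quotient and $\hat N$ the $\sigma$-weak closure of $\lambda(B^*)$. Then $(\hat N,\deh)$ is the dual of a closed quantum subgroup of $(A,\de)$, and $B$ is a generating Hopf quotient of the universal C$^*$-algebra of this subgroup.
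\end{proposition}
\begin{demo}
The space $\hat N$ is an algebra which is invariant under $\hat R$ and $\tauh$. For $\mu\in B^*$ we have $\mu_{[n]}^*\in B^*$ and $\lambda(\mu_{[n]})\to\lambda(\mu)$ $\sigma$-weakly. So $\hat N$ is self adjoint by (\ref{star}). For each representation $\rho$ of $B$, the unitary $X_\rho$ belongs to $B(H_\rho)\ovt\hat N$. Hence $1\in\hat N$, and (\ref{bichar}) gives $\deh(\hat N)\subseteq\hat N\ovt\hat N$. By proposition A.5 of \cite{BV}, a von Neumann subalgebra with these properties is a locally compact quantum group. Its unitary antipode and scaling group are the restrictions of $\hat R$ and $\tauh$. Its dual is by definition a closed quantum subgroup in the sense of Vaes.

Take $\rho$ faithful on $B$. Then $U_\rho$ is a corepresentation of $(\hat N,\deh)$, so it defines a representation of the universal C$^*$-algebra of the subgroup. The range is the closed span of the slices of $X_\rho$, which is $\rho(B)$. This surjection preserves the comultiplication, the unitary antipode and the scaling group, because these are determined by their effect on $X_\rho$.
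\end{demo}

We can therefore replace $(A,\de)$ by this subgroup. \emph{Until the end of section 5, $B=\au/I$ is a generating Hopf quotient.}

\begin{theorem}\label{main}
\begin{enumerate}
\item $B$ is a completion of $(A,\de)$ if and only if there is a non-zero $\mu\in B^*$ such that $\lambda(\mu)\in\ah$.
\item If $B$ is amenable, then $B$ is a completion of $(A,\de)$.
\item Suppose that $\rho\bt\Ad\bt\bar\rho$ is a representation of $B$ whenever $\rho$ is. This holds if $\Ad(I)=0$, and if $\Ad$ is a multiple of $\varepsilon$. Then $B$ is a completion of $(A,\de)$.
\end{enumerate}
In each of these cases $(B,\de_B)$ has a left and a right Haar weight.
\end{theorem}

The generating property will mostly be used in the following form.

\begin{result}\label{ergodic}
Let $p\in M$ be a projection such that $(1\ot(1-p))X_\rho(1\ot p)=0$ for every cyclic representation $\rho$ of $B$. Then $p=0$ or $p=1$.
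\end{result}
\begin{demo}
We get $(1-p)\lambda(B^*)p=0$, hence $(1-p)\Mh p=0$. So $p\in M\cap\Mh'=\C1$.
\end{demo}

\begin{corollary}\label{normal}
If $B^*\cap M_*\neq0$, then $B$ is a completion of $(A,\de)$.
\end{corollary}
\begin{demo}
The space $B^*\cap M_*$ is closed and invariant under left and right multiplication by $A$, hence by $M$. So it equals $pM_*$ for a central projection $p\neq0$. Take a representation $\rho$ of $B$, $v\in H_\rho$ and $w\in pH$. By (\ref{absorb}), the product of $\om_v\rho$ and $\om_w$ is the normal functional $x\mapsto\om_{v\ot w}(X_\rho^*(1\ot x)X_\rho)$. It belongs to $B^*$, so it vanishes on $1-p$. This means that $(1\ot(1-p))X_\rho(v\ot w)=0$. Hence $p=1$. So $M_*\subseteq B^*$ and $\pi(I)=0$.
\end{demo}

\section{Fourier transforms that vanish at infinity}

In this section we prove the first statement of theorem \ref{main}. If $B$ is a completion, any non-zero element of $M_*$ has the required property. So we assume that
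$$E=\{\mu\in B^*\mid\lambda(\mu)\in\ah\}\neq0\ .$$
We will obtain a normal functional in $B^*$ from renormalized convolution powers. Since the antipode is unbounded, we do not ask for a positive functional with a positive Fourier transform. The two kinds of positivity will be separated by $\tau_{i/4}$.

\begin{lemma}\label{choice}
There exist an entire positive $\mu\in B^*$ and a positive $x\in\ah$ of norm one such that $t\mapsto\sih_t(x)$ extends to an entire function into $\ah$ and
$$(\mu^m\tau_{i/4}\ot\io)(\cV^*)=x^m\qquad\text{for all }m\geq1\ .$$
\end{lemma}
\begin{demo}
For $a=(\io\ot\om)(\cV)$ and $\nu\in\au^*$, equation (\ref{bichar}) gives
$$\lambda(\nu a)=(\io\ot\om)\deh(\lambda(\nu))\ ,\qquad\lambda(a\nu)=(\om\ot\io)\deh(\lambda(\nu))\ .$$
So $E$ is a closed sub-bimodule of $\au^*$. It is therefore spanned by its positive elements and invariant under $M(\au)$. It is also invariant under $\nu\mapsto\nu R$ and $\nu\mapsto\nu_{[n]}\tau_z$, because $\tauh$ is norm continuous on $\ah$.

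Take a positive $\mu_0\neq0$ in $E$. Take a real $h\in C_c(0,\infty)$ such that $\mu_1=h(\delta)\mu_0h(\delta)\neq0$, and put $\nu=(\mu_1+\mu_1R)_{[1]}$. Then $\nu$ is positive, non-zero and entire, $\nu R=\nu$, and $\nu\tau_z\in E$ for all $z$. There is $h_1\in C_c(0,\infty)$ such that $(\nu\tau_z)h_1(\delta)=\nu\tau_z$ for all $z$.

Put $y=\lambda(\nu\tau_{-i/4})$, a non-zero element of $\ah$. By (\ref{star}), $y=(\nu\tau_{i/4}\ot\io)(\cV^*)$. Hence $y^*=\lambda(\overline{\nu\tau_{i/4}})=y$. By (\ref{modular}),
$$\sih_t(y)=\lambda\bigl((\nu\tau_{-t-i/4})\,h_1(\delta)\delta^{-it}\bigr)\ ,$$
which extends to an entire function into $\ah$. Now take $\mu=\nu^2/\|y\|^2$ and $x=y^2/\|y\|^2$, and use that $\nu^m\tau_z=(\nu\tau_z)^m$.
\end{demo}

We fix $\mu$ and $x$. Let $e\in\Mh$ be the spectral projection of $x$ for the interval $[\frac12,1]$.

\begin{lemma}
We have that $\vfih(e)<\infty$.
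\end{lemma}
\begin{demo}
Put $G_n(y)=\int g_n(t)\sih_t(y)\,dt$. Then $G_n(x)\to x$ and $\sih_{i/2}(G_n(x))\to\sih_{i/2}(x)$ in norm. For fixed $n$, the maps $G_n$ and $\sih_{i/2}G_n$ are bounded, and $G_n$ preserves the dense subspace $\cN_{\vfih}\cap\ah$ of $\ah$. So we can write $x=x_0+x_1$, where $x_0\in\cN_{\vfih}$ and where $x_1$ and $\sih_{i/2}(x_1)$ have norm at most $\frac14$.

Let $r$ be the inverse of $xe$ in $e\Mh e$, so that $\|r\|\leq2$. Multiplying the identity $x^m-x_1^m=\sum_{j<m}x^{m-1-j}x_0x_1^j$ on the left by $r^m$ gives
$$e-r^mx_1^m=\sum_{j=0}^{m-1}r^{j+1}x_0x_1^j\ .$$
The left hand side converges to $e$ in norm. By (\ref{tomita}), $\|\lah(r^{j+1}x_0x_1^j)\|\leq2^{j+1}4^{-j}\|\lah(x_0)\|$. Since $\lah$ is closed, $e\in\cN_{\vfih}$.
\end{demo}

Put $\zeta_m=\lah(x^me)=x^m\lah(e)$ and $c_m=\|\zeta_m\|$. Since $\|x\|=1$ and $\vfih$ is faithful, there is $c>0$ such that
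\begin{equation}\label{growth}
c_m\geq c\,(3/4)^m\ ,\qquad c_{m+1}\geq c_m/2\ .
\end{equation}
Define the states $\eta_m=c_m^{-2}\om_{\Jh\zeta_m}$ on $\ah$, and put $w=\sih_{i/2}(x)\in\ah$. As $x^{m+1}e=(x^me)x$, equation (\ref{tomita}) gives $\Jh\zeta_{m+1}=w^*\Jh\zeta_m$. So $\eta_m(ww^*)\geq\frac14$.

Hence a subsequence of $(\eta_m)$ converges weak$^*$ to a \emph{non-zero} $\eta\in\ah^*$. All limits in $m$ are taken along this subsequence. Put $k=(\io\ot\eta)(W)\in M$. Then $f(k)=\eta(\lambda(f))$ for $f\in M_*$, so $k\neq0$.

Next we introduce the elements on which the powers of $\mu$ will be tested.

\begin{terminology}
We say that $\om\in\Mh_*$ has symbol $f\in\cI$ if $\om(y^*)=\langle\Jh\xi(f),\lah(y)\rangle$ for all $y\in\cN_{\vfih}$. We let $\cT$ be the space of entire $\om\in\Mh_*$ such that every $\om\tauh_z$ has a symbol.
\end{terminology}

\begin{lemma}\label{symbol}
\begin{enumerate}
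\item If $\om$ has symbol $f$, then $c_m^{-2}\,\om(x^{2m})\to\overline{f(k)}$.
\item If $\om$ has symbol $f$ and $\theta\in\Mh_*$, then $\theta\om$ has symbol $R(b)^*f$, where $b=\pi(\lhu(\theta))$.
\item $\cT$ is dense in $\Mh_*$, and the symbols of its elements are dense in $M_*$.
\end{enumerate}
\end{lemma}
\begin{demo}
1. We have $\|x^{2m}(1-e)\|\leq4^{-m}$, which is $o(c_m^2)$ by (\ref{growth}). With $y=x^me$, equation (\ref{tomita}) gives
$$\om(y^2)=\langle y\Jh\lah(\lambda(f)),\zeta_m\rangle=\langle\Jh\lambda(f)\Jh\zeta_m,\zeta_m\rangle=c_m^2\,\overline{\eta_m(\lambda(f))}\ .$$

2. By (\ref{leftinv}), $(\theta\om)(y^*)=\langle\Jh\xi(f),b^*\lah(y)\rangle$. Moreover $b\Jh\xi(f)=\Jh R(b)^*\xi(f)=\Jh\xi(R(b)^*f)$.

\smallskip

3. Take $s>0$ such that $\vfih\tauh_t=s^t\vfih$. Then $\lah(\tauh_t(y))=s^{t/2}u_t\lah(y)$ for a continuous unitary group $(u_t)$ that commutes with $\Jh$. For $f\in\cI$ we have $f\tau_t\in\cI$ and $\lambda(f\tau_t)=\tauh_{-t}(\lambda(f))$. So $\xi(f\tau_t)=s^{-t/2}u_{-t}\xi(f)$. Since $\xi$ is closed, $f_{[n]}\tau_z\in\cI$ and $\xi(f_{[n]})\to\xi(f)$.

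Take $f_1,f_2\in\cI$ with $f_1$ entire, and let $\om=\om_{\Jh\xi(f_2),\Jh\xi(f_1)}$. By (\ref{tomita}) and (\ref{star}),
$$\om(y^*)=\langle\Jh\xi(f_2),\Jh\lambda(f_1)\Jh\lah(y)\rangle=\langle\Jh\xi(f_1^*f_2),\lah(y)\rangle\ .$$
These functionals $\om$ span a dense subspace of $\Mh_*$. The choice $f_1=f_{[n]}\tau_{-i/2}$ gives $f_1^*=\overline{f_{[n]}}R$, so the $f_1^*$ are dense in $M_*$. Since $\de$ is injective, the symbols $f_1^*f_2$ span a dense subspace of $M_*$.

Finally, let $\om$ have symbol $f$. Then $\om\tauh_t$ has symbol $s^tf\tau_t$. Hence $\om_{[n]}\tauh_z$ has symbol $\int\overline{g_n(t-z)}\,s^tf\tau_t\,dt$. So $\om_{[n]}\in\cT$, and $\om_{[n]}$ and its symbol converge to $\om$ and $f$.
\end{demo}

\begin{proposition}
The space $B^*\cap M_*$ is non-zero. Hence $B$ is a completion of $(A,\de)$.
\end{proposition}
\begin{demo}
Let $\cA$ be the image under $\lhu$ of the entire elements of $\Mh_*$. It is a subalgebra of $\au$ which is invariant under $R$ and every $\tau_z$. It is self adjoint because $\lhu(\om)^*=R\tau_{i/2}(\lhu(\overline{\om}))$. By lemma \ref{symbol}, $\cA_0=\lhu(\cT)$ is dense in $\au$. It is also invariant under every $\tau_z$.

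Put $\gamma_m=c_m^{-2}\mu^{2m}$, a positive element of $B^*$. By lemma \ref{choice}, $(\gamma_m\tau_{i/4})(\lhu(\om))=c_m^{-2}\om(x^{2m})$.

Take $a\in\cA_0$. Write $\tau_{-i/4}(a)=\lhu(\om)$, where $\om\in\cT$ has symbol $f$. Define $\ell_a\in M_*$ by $\ell_a(d)=\overline{f(kR(d)^*)}$. The first two statements of lemma \ref{symbol} imply that
\begin{equation}\label{limit}
\gamma_m(ba)=(\gamma_m\tau_{i/4})\bigl(\tau_{-i/4}(b)\tau_{-i/4}(a)\bigr)\ \longrightarrow\ \ell_a\bigl(\pi\tau_{-i/4}(b)\bigr)\qquad(b\in\cA)\ .
\end{equation}
Since $k\neq0$, the third statement allows us to choose $a$ such that $\ell_a\neq0$. By the density of $\cA_0$, there is $a'\in\cA_0$ such that $\lim\gamma_m(a'^*a)\neq0$. The sequences $\gamma_m(a'^*a')$ and $\gamma_m(a^*a)$ converge by (\ref{limit}). So the Cauchy--Schwarz inequality gives $\lim\gamma_m(a^*a)>0$.

The positive functionals $b\mapsto\gamma_m(a^*ba)$ belong to $B^*$. They are uniformly bounded and converge on $\cA$, so they converge weak$^*$ to some $\gamma\in B^*$. Put $\ell=\ell_a\,\pi(\tau_{-i/4}(a^*))\in M_*$. By (\ref{limit}), $\ell(1)=\lim\gamma_m(a^*a)>0$ and $\gamma(b)=\ell(\pi\tau_{-i/4}(b))$ for $b\in\cA$. A shift of the contour gives for $b\in\cA$ that
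$$(\gamma_{[1]}\tau_{i/4})(b)=\int g_1(t-\tfrac i4)\,\ell\bigl(\pi\tau_{t-i/4}(b)\bigr)\,dt=\ell_{[1]}(\pi(b))\ .$$
So $\ell_{[1]}\in B^*\cap M_*$ and $\ell_{[1]}(1)=\ell(1)\neq0$. Now apply corollary \ref{normal}.
\end{demo}

\section{Limits of unitary implementations}

For the other two statements of theorem \ref{main}, we have no decay to start from. We will instead approximate the translation action of $(\Mh,\deh)$ by actions built from representations of $B$. In this section we show that such an approximation passes to the unitary implementations.

\medskip

An action of $(\Mh,\deh)$ on a von Neumann algebra $N$ is a normal unital injective $^*$-homomorphism $\alpha:N\to\Mh\ovt N$ such that $(\io\ot\alpha)\alpha=(\deh\ot\io)\alpha$. Let $\theta$ be a faithful normal state on $N$, with GNS-space $K$, cyclic vector $\Omega$ and modular conjugation $J_\theta$. The dual of $(\Mh,\deh)$ is $(M,\de)$, so the results of \cite{Va} take the following form (see also section 3 of \cite{Kra}).

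\begin{itemize}
\item The crossed product is the $\sigma$-weakly closed span of $(M\ot1)\alpha(N)$. The dual action is $\hat\alpha(z)=\tilde W_{12}(1\ot z)\tilde W_{12}^*$, for a unitary $\tilde W$ on $H\ot H$ that does not depend on $\alpha$.
\item The dual weight is $\tilde\theta(z)=\vfi((\io\ot\om)\hat\alpha(z))$, where $\om$ is any normal state on $B(H)\ovt N$ such that $\om\alpha=\theta$. It has a GNS-map $\tilde\Lambda$ into $H\ot K$ such that $\tilde\Lambda((a\ot1)\alpha(n))=\Lambda(a)\ot n\Omega$ for $a\in\cN_\vfi$, $n\in N$.
\item (\cite{Va}, lemma 3.11.) Let $\tilde T=\tilde J\tilde\nabla^{1/2}$ be the Tomita operator of $\tilde\theta$. The vectors $\alpha(u^*)(v\ot w\Omega)$, with $u,w\in N$ and $v\in D(\nabla^{1/2})$, span a core for $\tilde T$, and
\begin{equation}\label{core}
\tilde T\,\alpha(u^*)(v\ot w\Omega)=\alpha(w^*)(J\nabla^{1/2}v\ot u\Omega)\ .
\end{equation}
\item $U^\alpha=(J\ot J_\theta)\tilde J$ is a unitary corepresentation of $(\Mh,\deh)$, and $\alpha(n)=U^{\alpha*}(1\ot n)U^\alpha$. Up to unitary equivalence it does not depend on $\theta$.
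\end{itemize}

We let $\kappa_\alpha$ be the representation of $\au$ such that $U_{\kappa_\alpha}=U^\alpha$.

\begin{result}\label{inner}
Let $\rho$ be a representation of $\au$ on a separable Hilbert space.
\begin{enumerate}
\item If $\alpha$ is the action on $B(H_\rho)$ implemented by $U_\rho$, then $\kappa_\alpha\cong\rho\bt\bar\rho$.
\item If $\alpha$ is the action on $B(H_\rho)\ovt M$ implemented by $U_{\rho\bt\pi}$, then $\kappa_\alpha\cong\rho\bt\Ad\bt\bar\rho$.
\end{enumerate}
\end{result}
\begin{demo}
Let $\kappa$ be a representation with values in $N$, and $\alpha(n)=U_\kappa^*(1\ot n)U_\kappa$. This action is a cocycle perturbation of the trivial one. So proposition 4.2 of \cite{Va} gives
$$U^\alpha=(J\ot J_\theta)U_\kappa^*(J\ot J_\theta)\,U_\kappa=(\hat R\ot j)(U_\kappa)\,U_\kappa=U_{j\kappa R}\,U_\kappa\ ,$$
where $j(n)=J_\theta n^*J_\theta$. For $\kappa=\rho$ this is the first statement. For $\kappa=\pi$ and $N=M$ it shows that $\Ad$ is a representation and that $U_{\Ad}=U_{j\pi R}U_\pi$. In the second case $K=H_\rho\ot H\ot\overline{H_\rho}$. Suppressing the leg numbers, we get $U^\alpha=U_{\bar\rho}U_{j\pi R}U_\pi U_\rho=U_{\bar\rho}U_{\Ad}U_\rho$.
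\end{demo}

The next result is a form of Fell's absorption principle.

\begin{result}\label{fell}
Suppose that $\Mh\subseteq N$ and that $\alpha$ restricts to $\deh$ on $\Mh$. Then $\ker\kappa_\alpha\subseteq\ker\pi$.
\end{result}
\begin{demo}
Write $U=U^\alpha$ and $\kappa=\kappa_\alpha$. On $H\ot H\ot K$ we have $U_{23}^*W_{13}U_{23}=W_{13}W_{12}$, so $W_{13}^*U_{23}^*W_{13}=W_{12}U_{23}^*$. Slicing the second leg shows that $\pi\bt\kappa$ is equivalent to a multiple of $\kappa$. So $\kappa(a)=0$ implies that $(\pi\bt\kappa)(a)=0$, and hence that $(\bar\kappa\bt\pi)(R(a))=0$. By (\ref{absorb}), $\pi(R(a))=0$. Thus $\pi(a)=0$.
\end{demo}

\begin{lemma}\label{hilbert}
Let $T=J_0\nabla_0^{1/2}$ on $L$ and $T_i=J_i\nabla_i^{1/2}$ on $L_i$ $(i\geq1)$ be Tomita operators. Let $V_i:L_i\to L$ be contractions such that $V_iT_i\subseteq TV_i$. Suppose that a core for $T$ is spanned by vectors $v$ for which there are $v_i\in D(T_i)$ with
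$$\|v_i\|\leq\|v\|\ ,\qquad\|T_iv_i\|\leq\|Tv\|\ ,\qquad V_iv_i\to v\ ,\qquad V_iT_iv_i\to Tv\ .$$
Then $V_iV_i^*\to1$ and $J_iV_i^*-V_i^*J_0\to0$ strongly.
\end{lemma}
\begin{demo}
We write $\approx$ when a difference tends to zero, strongly in the case of operators. For $v$ as in the statement,
$$\|v_i-V_i^*v\|^2\leq2\|v\|^2-2\,\mathrm{Re}\langle V_iv_i,v\rangle\to0\ .$$
Similarly $T_iv_i\approx V_i^*Tv$. It follows that $V_iV_i^*\to1$. It also follows, for every $v\in D(T)$, that the distance from $(V_i^*v,V_i^*Tv)$ to the graph of $T_i$ tends to zero.

Consider all spaces as real Hilbert spaces. Take $w\in L$ and put $v=(1+\nabla_0)^{-1}w$. Then $(w,0)=(v,Tv)+(T^*Tv,-Tv)$. Since $V_i^*T^*\subseteq T_i^*V_i^*$, the image of the last term under $V_i^*\oplus V_i^*$ is orthogonal to the graph of $T_i$. Projecting $(V_i^*w,0)$ on this graph, we find
$$(1+\nabla_i)^{-1}V_i^*\approx V_i^*(1+\nabla_0)^{-1}\ ,\qquad J_i\,h(\nabla_i)V_i^*\approx V_i^*J_0\,h(\nabla_0)\ ,$$
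where $h(t)=t^{1/2}(1+t)^{-1}$. By polynomial approximation, the first relation gives $h(\nabla_i)V_i^*\approx V_i^*h(\nabla_0)$. So $J_iV_i^*\approx V_i^*J_0$ on the range of $h(\nabla_0)$, which is dense.
\end{demo}

\begin{proposition}\label{continuity}
Let $\alpha$ and $\alpha_i$ $(i\geq1)$ be actions of $(\Mh,\deh)$ on von Neumann algebras $N$ and $N_i$ with separable preduals. Let $\Theta_i:N_i\to N$ be faithful normal unital completely positive maps such that $\alpha\Theta_i=(\io\ot\Theta_i)\alpha_i$. Suppose that for every unitary $u\in N$ there are contractions $u_i\in N_i$ such that $\Theta_i(u_i)\to u$ $\sigma$-weakly. Then $\kappa_\alpha$ is weakly contained in the family $(\kappa_{\alpha_i})$.
\end{proposition}
\begin{demo}
Fix $\theta$ on $N$ and use the faithful states $\theta_i=\theta\Theta_i$ on $N_i$. By the Kadison--Schwarz inequality, $V_i(n\Omega_i)=\Theta_i(n)\Omega$ defines a contraction $V_i:K_i\to K$. It intertwines the Tomita operators, because $\Theta_i$ preserves adjoints. Contractions that converge weakly to a unitary converge strongly$^*$. So lemma \ref{hilbert} applies with $v=u\Omega$ and $v_i=u_i\Omega_i$. It gives $V_iV_i^*\to1$ and $J_{\theta_i}V_i^*\approx V_i^*J_\theta$.

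Now we do the same for the crossed products. The normal map $\tilde\Theta_i=\io\ot\Theta_i$ sends $(a\ot1)\alpha_i(n)$ to $(a\ot1)\alpha(\Theta_i(n))$. So it maps one crossed product into the other. It commutes with the dual actions, since these are implemented on the other legs. If $\om\alpha=\theta$, then $\om\tilde\Theta_i\alpha_i=\theta_i$. Hence $\tilde\theta\,\tilde\Theta_i=\tilde\theta_i$. Therefore $\tilde\Lambda_i(z)\mapsto\tilde\Lambda(\tilde\Theta_i(z))$ is a contraction that intertwines $\tilde T_i$ and $\tilde T$. Evaluating it at $z=(a\ot1)\alpha_i(n)$, we see that it equals $1\ot V_i$.

Take unitaries $u,w\in N$, with contractions $u_i,w_i$ as in the statement, and $v\in D(\nabla^{1/2})$. Put $v'=\alpha(u^*)(v\ot w\Omega)$ and $v_i'=\alpha_i(u_i^*)(v\ot w_i\Omega_i)$. Then $\|v_i'\|\leq\|v\|=\|v'\|$ and
$$(1\ot V_i)v_i'=\tilde\Theta_i\bigl(\alpha_i(u_i^*)(1\ot w_i)\bigr)(v\ot\Omega)\ .$$
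For a unital completely positive map $\Theta$ and contractions $s,t$, the Stinespring dilation gives
$$\|(\Theta(st)-\Theta(s)\Theta(t))\zeta\|^2\leq\|\zeta\|^2-\|\Theta(t)\zeta\|^2\ .$$
We have $\tilde\Theta_i(1\ot w_i)\to1\ot w$ and $\tilde\Theta_i(\alpha_i(u_i^*))=\alpha(\Theta_i(u_i)^*)\to\alpha(u^*)$ strongly. Hence $(1\ot V_i)v_i'\to v'$. By (\ref{core}), the same argument applies to $\tilde T_iv_i'$ and $\tilde Tv'$. So lemma \ref{hilbert} gives $\tilde J_i(1\ot V_i^*)\approx(1\ot V_i^*)\tilde J$.

Combining the two relations, $(1\ot V_i)U^{\alpha_i}(1\ot V_i^*)\to U^\alpha$ strongly. Therefore $V_i\kappa_{\alpha_i}(a)V_i^*\to\kappa_\alpha(a)$ weakly for $a\in\lhu(\Mh_*)$, and hence for all $a\in\au$.
\end{demo}

\section{Amenable quotients, the adjoint representation}

In this section we construct the maps $\Theta_i$ and finish the proof of theorem \ref{main}. All representations act on separable Hilbert spaces.

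\medskip

Let $Y:H\to H_\rho\ot H$ be an isometry that intertwines $\pi$ and $\rho\bt\pi$. By (\ref{absorb}), these are precisely the operators $Y=X_\rho^*Z$, where $Z$ is an isometric column with entries in $M'$. We put
$$\Theta_Y(n)=Y^*nY\quad(n\in B(H_\rho\ot H))\ ,\qquad\Phi_Y(y)=Y^*(1\ot y)Y\quad(y\in B(H))\ .$$
The map $\Theta_Y$ is equivariant for the actions implemented by $U_{\rho\bt\pi}$ and $U_\pi$. The first of these restricts on $B(H_\rho)\ot1$ to the action implemented by $U_\rho$. The second restricts to $\deh$ on $\Mh$.

The plan is to choose $Y$ such that $\Phi_Y$ forgets as much as possible. The next lemma recovers what has been forgotten. It is a version of the information--disturbance principle of \cite{KSW} and \cite{BO}.

\begin{lemma}\label{recover}
Consider von Neumann algebras $N\subseteq B(H)$ and $N_i\subseteq B(L_i)$, and isometries $Y_i:H\to L_i$. Suppose that for every $\om\in B(H)_*$ that vanishes on $N'$, the restriction of $\om(Y_i^*\,\cdot\,Y_i)$ to $N_i'$ tends to zero in norm. Then for every unitary $u\in N$ there are contractions $u_i\in N_i$ such that $Y_i^*u_iY_i\to u$ strongly.
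\end{lemma}
\begin{demo}
Take an orthonormal basis $(e_j)$ of $H$. Consider the vectors
$$\zeta_i=\sum_j2^{-j}\,Y_ie_j\ot e_j\ ,\qquad\zeta_i'=\sum_j2^{-j}\,Y_iue_j\ot e_j\ .$$
Each $\om_{e_j,e_l}-\om_{ue_j,ue_l}$ vanishes on $N'$. So the functionals defined by $\zeta_i$ and $\zeta_i'$ on $P_i=N_i'\ovt B(H)$ are at a distance $d_i\to0$. Represent them by vectors $v_i,v_i'$ in the positive cone of the standard form of $P_i$. The Powers--St{\o}rmer inequality gives $\|v_i-v_i'\|^2\leq d_i$.

Let $s_i$ and $s_i'$ be the $P_i$-linear partial isometries given by $yv_i\mapsto y\zeta_i$ and $yv_i'\mapsto y\zeta_i'$. Then $s_i's_i^*$ commutes with $P_i$, so it equals $u_i\ot1$ for a contraction $u_i\in N_i$. Moreover $\|(u_i\ot1)\zeta_i-\zeta_i'\|\leq\|v_i-v_i'\|\to0$. Hence $u_iY_ie_j-Y_iue_j\to0$ for every $j$.
\end{demo}

\begin{remark}\rm\label{faithful}
Suppose that $\Mh\subseteq N$ and that $\alpha$ restricts to $\deh$. Then faithfulness of $\Theta_i$ can be dropped from proposition \ref{continuity}. Indeed, take a faithful normal state $\om_i$ on $N_i$. The map $(\io\ot\om_i)\alpha_i:N_i\to\Mh$ is faithful and equivariant, so we can replace $\Theta_i$ by $(1-\frac1i)\Theta_i+\frac1i(\io\ot\om_i)\alpha_i$.
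\end{remark}

\begin{proposition}\label{amenable}
If $B$ is amenable, then $B$ is a completion of $(A,\de)$.
\end{proposition}
\begin{demo}
Put $X=(q\ot\io)(\cV)$. For a state $\nu$ on $B$, put $\Phi_\nu(y)=(\nu\ot\io)(X(1\ot y)X^*)$. For $\om\in B(H)_*$ and $y\in B(H)$, put
$$b_{\om,y}=(\io\ot\om)\bigl(X(1\ot y)X^*\bigr)\in M(B)\ .$$
Then $\nu(b_{\om,y})=\om(\Phi_\nu(y))$, and (\ref{bichar}) gives $(\nu\ot\io)\de_B(b_{\om,y})=b_{\om\Phi_\nu,y}$.

Let $m$ be an invariant mean and define $F(y)\in B(H)$ by $\om(F(y))=m(b_{\om,y})$. Then $\Phi_\nu(F(y))=F(y)$ for all states $\nu$. So $1\ot F(y)$ commutes with $X$. Since $B$ is generating, $F(y)\in\Mh'$.

Now $m$ is a weak$^*$ limit of states $\nu$ of $B$. Along such a net, $\om\Phi_\nu\to0$ weakly for every $\om\in B(H)_*$ that vanishes on $\Mh'$. By Day's convexity argument and separability, there is a sequence of states $\nu_i$ such that $\|\om\Phi_{\nu_i}\|\to0$ for all these $\om$.

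Let $(\rho_i,v_i)$ be the GNS-construction of $\nu_i$ and put $Y_iw=X_{\rho_i}^*(v_i\ot w)$. Then $\Phi_{Y_i}=\Phi_{\nu_i}$, and $\Theta_{Y_i}$ maps $N_i=B(H_{\rho_i})\ot1$ into $N=\Mh$. By lemma \ref{recover} and remark \ref{faithful}, proposition \ref{continuity} applies. Together with results \ref{inner} and \ref{fell}, it shows that $\pi$ is weakly contained in the family $(\rho_i\bt\bar\rho_i)$. These are representations of $B$, so $\pi(I)=0$.
\end{demo}

Without amenability, we let the column $Z$ be operator valued, and we only try to forget $M'$.

Let $\cS$ be the set of restrictions to $M'$ of the maps $\Phi_Y$, where $\rho$ is the direct sum of a representation of $B$ and a multiple of $\varepsilon$. Either summand may be absent. Since $1\ot M'$ commutes with $\rho\bt\pi$, these maps send $M'$ into $M'$.

The set $\cS$ contains the identity. It is a semigroup, because $\Phi_Y\Phi_{Y'}=\Phi_{(1\ot Y')Y}$. If $\Phi_{Y_j}\in\cS$ and $d_j\in M'$ form countable families with $\sum d_j^*d_j=1$, then the isometry $\bigoplus Y_jd_j$ shows that
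\begin{equation}\label{convex}
\textstyle\sum_jd_j^*\,\Phi_{Y_j}(\cdot)\,d_j\in\cS\ .
\end{equation}

The next lemma is a variation on Dixmier's averaging theorem.

\begin{lemma}\label{dixmier}
For every self adjoint $y\in M'$, the $\sigma$-weak closure $C$ of $\cS y$ contains a scalar.
\end{lemma}
\begin{demo}
The set $C$ is bounded and invariant under $\cS$. Take $y'\in C$ and let $z(y')$ be the smallest central element above $y'$. For $\epsilon>0$, minimality implies that the spectral projection $p_\epsilon$ of $y'-z(y')$ for $[-\epsilon,0]$ has central support $1$. So there are partial isometries $d_j\in p_\epsilon M'$ such that $\sum d_j^*d_j=1$. Then $\|\sum d_j^*y'd_j-z(y')\|\leq\epsilon$. Hence $z(y')\in C$.

Using (\ref{convex}) with central projections, we see that the central elements of $C$ are directed upwards. So there is a largest one, say $z$. Then $\Phi(z)\leq z(\Phi(z))\leq z$ for every $\Phi\in\cS$.

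Take a representation $\rho$ of $B$ and a contractive column $Z:H\to H_\rho\ot H$ with entries in $M'$. Apply the last inequality to $Y=X_\rho^*Z\oplus(1-Z^*Z)^{1/2}$, for the representation $\rho\oplus\varepsilon$. This gives
$$Z^*\bigl(X_\rho(1\ot z)X_\rho^*-1\ot z\bigr)Z\leq0\ .$$
Since $M'$ has a cyclic vector, it follows that $X_\rho(1\ot z)X_\rho^*\leq1\ot z$.

These two operators commute, because $X_\rho^*(1\ot z)X_\rho\in B(H_\rho)\ovt M$ and $z$ is central. So the inequality passes to the spectral projection $p$ of $z$ for any interval $(t,\infty)$. This means that $(1\ot(1-p))X_\rho(1\ot p)=0$. By result \ref{ergodic}, $z$ is a scalar.
\end{demo}

\begin{proposition}\label{adjoint}
There are representations $\rho_i$ of $B$ such that $\pi$ is weakly contained in the family $(\rho_i\bt\Ad\bt\bar\rho_i)$.
\end{proposition}
\begin{demo}
Let $\om\in(M')_*$ be hermitian with $\om(1)=0$. Then $0$ belongs to the norm closure of the convex set $\om\cS$. Otherwise the Hahn--Banach theorem gives a self adjoint $y\in M'$ such that $\om\geq1$ on $\cS y$, which contradicts lemma \ref{dixmier}.

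Given finitely many such functionals $\om_1,\ldots,\om_n$, choose $\Phi_1\in\cS$ such that $\om_1\Phi_1$ is small, then $\Phi_2\in\cS$ such that $\om_2\Phi_1\Phi_2$ is small, and so on. Then all $\om_j\Phi_1\cdots\Phi_n$ are small. After composing on the right with one more map that comes from a representation of $B$, the underlying representation is a representation of $B$.

By separability, we get representations $\rho_i$ of $B$ and intertwiners $Y_i$ such that the restriction of $\om\Phi_{Y_i}$ to $M'$ tends to zero in norm for every $\om\in B(H)_*$ with $\om(1)=0$. So lemma \ref{recover} applies to $N=B(H)$ and $N_i=B(H_{\rho_i})\ovt M$. We conclude by proposition \ref{continuity}, remark \ref{faithful} and results \ref{inner} and \ref{fell}.
\end{demo}

This proposition holds for every generating Hopf quotient. Under the hypothesis of the third statement of theorem \ref{main} it gives $\pi(I)=0$. So the theorem is proven.

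\section{Tensor powers of a faithful representation}

Burnside proved that every irreducible representation of a finite group occurs in a tensor power of a given faithful representation. In this last section we read theorem \ref{main} as a result of this kind for the quantum group $(\Mh,\deh)$, which by duality is an arbitrary second countable one.

\medskip

Let $\rho$ be a representation of $\au$, in other words a unitary representation of $(\Mh,\deh)$. Its coefficients are the elements $\lambda(\om_{v,w}\rho)$. We call $\rho$ \emph{faithful} if they generate $\Mh$ as a von Neumann algebra. As in \cite{DFSW}, we call $\rho$ \emph{mixing} if they belong to $\ah$.

Let $\mathcal W(\rho)$ be the family of all non-empty finite tensor products of the representations $\rho\tau_t$ and $\bar\rho\tau_t$, with $t\in\R$. If the scaling group is trivial, these are just the words in $\rho$ and $\bar\rho$.

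\begin{theorem}
Let $\rho$ be faithful.
\begin{enumerate}
\item If $\rho$ is mixing, or merely has one non-zero coefficient in $\ah$, then the regular representation $\pi$ is weakly contained in $\mathcal W(\rho)$.
\item In all cases, $\pi$ is weakly contained in the family $\kappa\bt\Ad\bt\kappa'$, with $\kappa,\kappa'\in\mathcal W(\rho)$.
\end{enumerate}
\end{theorem}
\begin{demo}
Let $I$ be the intersection of the kernels of the members of $\mathcal W(\rho)$. Up to equivalence, this family is stable under tensor products, conjugation and composition with $\tau_t$. So $\au/I$ is a Hopf quotient. It is generating because $\rho$ is faithful. The first statement now follows from theorem \ref{main}. The second follows from proposition \ref{adjoint}, since tensor products respect weak containment.
\end{demo}

\begin{remark}\rm
Together with proposition \ref{image}, theorem \ref{main} contains the classical cases mentioned in the introduction.
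\begin{itemize}
\item If $B$ is unital, its Haar state is an invariant mean. If $\de_B$ is cocommutative, the Markov--Kakutani theorem provides one. The second case gives the theorem of \cite{BLS} for second countable groups.
\item If $A$ is commutative, $\Ad$ is a multiple of $\varepsilon$. So the third statement applies to every closed subgroup, amenable or not.
\item If $(A,\de)$ is discrete, $\ah$ is unital. So the criterion in the first statement is always met.
\end{itemize}
\end{remark}

\begin{remark}\rm
Invariance of $I$ under $R$ cannot be omitted. The quotient $C_0([0,\infty))$ of $C_0(\R)$ is amenable, satisfies the density conditions and has many functionals whose Fourier transform vanishes at infinity. It has no invariant proper weight.
\end{remark}

We do not know whether every generating Hopf quotient is a completion. By theorem \ref{main}, a counterexample would be non-amenable, the adjoint representation would not factor through it, and none of its non-zero functionals would have a Fourier transform in $\ah$.

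\end{document}
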